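\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\def\X{\mathbf X}\def\Y{\mathbf Y}\def\Z{\mathbf Z}
\def\V{\mathbf V}\def\U{\mathbf U}\def\G{\mathbf G}
\def\R{\mathbb R}\def\dist{\operatorname{dist}}
\def\Max{\texttt{Max}}\def\Avg{\texttt{Average}}
\def\Slide{\texttt{Slide}}\def\Trial{\texttt{Trial}}

\title{Universal Adaptivity in Decentralized Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents on a graph that minimize the average of arbitrary real-valued convex losses. No differentiability, Lipschitz bound or strong convexity is assumed. We give one deterministic first-order algorithm that is told nothing about the losses or the graph, and uses only neighbor-to-neighbor messages among anonymous agents. Its guarantee is stated instance by instance. The leading communication cost of halving an optimality gap $s$ is $\sqrt\chi\,R(s)H(s)/s$, where $\chi$ is the inverse spectral gap, $R(s)$ is the radius of the sublevel set, and $H(s)$ measures how much the disagreement among the agents' subgradients varies on that set. Smoothness constants enter only a separate term for local computation. On every class defined by H\"older continuous gradients and a H\"older growth condition, the communication cost matches a lower bound that we also prove. The match is up to a constant when the rate is linear, and up to a factor $(\log\log 1/\varepsilon)^2$ otherwise, apart from an additive cost of $\sqrt\chi$ times a polylogarithm per halving.
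\end{abstract}

\section{Introduction}

A group of $m\ge2$ agents wishes to solve
\begin{equation}\label{P}\tag{P}
\min_{x\in\R^d}\ f(x):=\frac1m\sum_{i=1}^m f_i(x),
\end{equation}
where $f_i:\R^d\to\R$ is convex and known only to agent $i$. The agents occupy the nodes of a fixed connected graph and can talk only to their neighbors.

Using the theory of \eqref{P} normally takes two decisions. One first picks a function class, such as smooth and strongly convex, or Lipschitz and nonsmooth, and an algorithm designed for it. One then tunes that algorithm with the constants of the class and of the network. Kuruzov, Chen, Scutari and Gasnikov \cite{source} removed the second decision for smooth losses, at nonaccelerated rates.

The first decision is just as hard to make locally. An agent cannot see whether the other losses are differentiable, how fast their sum grows, or how similar they are to its own. These properties change the complexity by powers of $1/\varepsilon$. We therefore ask:

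\begin{center}
\emph{Can a single decentralized algorithm, which does not even know whether the losses are differentiable, communicate as little as the best algorithm designed and tuned for each problem class?}
\end{center}

We show that it can, up to the logarithmic terms described below.

\subsection{Related works}

\textbf{Adaptive decentralized methods:} The backtracking methods of \cite{nips,source} need $\widetilde{\mathcal O}(\kappa\chi\log(1/\varepsilon))$ rounds for smooth, strongly convex losses with condition number $\kappa$. For smooth convex losses, \cite{source} obtains $\widetilde{\mathcal O}(1/\varepsilon)$ when the iterates are bounded. Later work treats composite objectives \cite{tos} and constraints \cite{xu}, and removes the line search \cite{lsfree}. All of these methods take gradient steps on losses that are at least locally smooth. A parameter-free zeroth-order method for Lipschitz losses on a compact domain is given in \cite{poem}.

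\textbf{Optimal methods with known parameters:} Optimal communication bounds are known for smooth, strongly convex losses \cite{scaman17,kovalev} and for Lipschitz losses \cite{scaman18,llz}. The case where only the sum is strongly convex is treated in \cite{mudag}. These algorithms differ from class to class and take its constants as input. The intermediate H\"older classes are mentioned as a direction for further work in \cite{uribe}.

\textbf{Adaptive centralized methods:} Universal gradient methods adapt to H\"older smoothness \cite{nesterov,rodomanov}, and restarts exploit growth conditions \cite{nn}. The general restart schemes of \cite{roulet,renegar} handle unknown growth and an unknown optimal value at the price of powers of $\log(1/\varepsilon)$. That price can be avoided for smooth, strongly convex functions \cite{loz}. Our claims of novelty concern networks, not the single-machine case.

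\subsection{Major contributions}

\textbf{Algorithm design:} The method repeatedly tries to lower $f$ by a prescribed amount. In each attempt the agents subtract linear terms that align their subgradients, and then run an accelerated penalty method with private stepsizes. A scheduler chooses the target decrease and the time allowed for each attempt. There is no leader, spanning tree or agent identifier.

Several components come from earlier work. The linear correction is that of DANE \cite{dane}. The consensus penalty follows \cite{li,dvinskikh}, the nested averaging follows \cite{ags}, and the local stepsize rule is a variant of \cite{rodomanov}. Target decreases appear in \cite{renegar}, and time sharing among budgets in \cite{luby}. The network routines combine the horizon doubling of \cite{source} with rollback \cite{jefferson}, polynomial gossip \cite{berthier}, and stopping by max-consensus \cite{yadav}.

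\smallskip
\textbf{Convergence analysis:} Theorem~\ref{thm:main} bounds the number of rounds on each convex instance in terms of its sublevel sets. Two new arguments drive it. Lemma~\ref{lem:round} shows that the error caused by the penalty depends only on the variation of the agents' disagreement over the current sublevel set. Lemma~\ref{lem:sched} shows that unknown costs, different at each level, can be paid without an extra factor $\log(1/\varepsilon)$.

The theorem gives near-optimal rates for smooth, H\"older and nonsmooth losses at once. It gives linear convergence for nonsmooth problems with sharp minima, and it benefits from similarity among the losses. To our knowledge, no earlier decentralized method adapts across these classes, and the instance-wise bound is new even when all parameters are known.

\smallskip
\textbf{Lower bound:} Theorem~\ref{thm:lower} shows that the leading communication term is necessary on every H\"older and growth class. It applies to linear-span methods, even those that know the class and have unlimited local computation.

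\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm. A bold matrix $\X$ has rows $x_1,\dots,x_m$ and row mean $\bar x$, and $\X^\perp:=\X-1\bar x^\top$. Matrix inner products are normalized: $\langle\X,\Z\rangle:=\frac1m\sum_i\langle x_i,z_i\rangle$ and $\|\X\|^2:=\langle\X,\X\rangle$. We write $\log$ for $\log_2$. Unless stated otherwise, $\mathcal O$ hides only absolute constants. We set
\[
A_k:=\tfrac12k(k+1),\quad \alpha_k:=\tfrac2{k+1},\qquad\text{so that}\qquad
A_k\alpha_k=k,\quad A_k(1-\alpha_k)=A_{k-1},\quad A_k\alpha_k^2\le2 .
\]

\section{Setup and Preliminaries}

\begin{assumption}\label{as:f}
{\bf(i)} Each $f_i:\R^d\to\R$ is convex, and the solution set $\mathcal X^\star$ of \eqref{P} is nonempty. {\bf(ii)} Agent $i$ has an oracle returning $f_i(x)$ and a fixed selection $g_i(x)\in\partial f_i(x)$. {\bf(iii)} All agents start from the same point $x^0$, for instance the origin.
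\end{assumption}

\begin{assumption}\label{as:g}
The graph is undirected, static and connected, with diameter $d_{\mathcal G}$. Agent $i$ knows its own row of $W=(I+\widetilde W)/2$. Here $\widetilde W$ is symmetric and stochastic, and its off-diagonal entries are positive exactly on the edges. We set $\chi:=1/(1-\lambda_2(W))$.
\end{assumption}

Time is divided into synchronous \emph{rounds}. In one round an agent sends $\mathcal O(1)$ vectors and some control scalars to its neighbors, and performs $t$ local steps, using $\mathcal O(t)$ oracle calls. The integer $t\ge1$ is common to all agents. It represents the cost of communication relative to computation, as in \cite{scaman17}. Our results hold for every $t$.

Let $f^\star$ be the optimal value. We call $f(x)-f^\star$ the \emph{gap} of $x$, and write $\Delta>0$ for the gap of $x^0$. Let $\G(x)$ have rows $g_i(x)$ and row mean $g(x)\in\partial f(x)$. The following quantities appear only in the analysis.

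\begin{definition}[Profile of an instance]\label{def:profile}
For $s>0$, let $\mathcal S(s):=\{x:f(x)-f^\star\le s\}$ and
\[
R(s):=\sup_{x\in\mathcal S(s)}\dist(x,\mathcal X^\star),\qquad
H(s):=\sup_{x,z\in\mathcal S(s)}\|\G(x)^\perp-\G(z)^\perp\| .
\]
For $\nu\in[0,1]$, let $L_i\in[0,\infty]$ be the least constant such that $|g_i(x)-g_i(z)|\le L_i|x-z|^\nu$ for all $x,z$ within distance $5R(s)$ of $\mathcal X^\star$. Let $L_\nu(s):=\frac1m\sum_iL_i$. Define
\[
K(s):=\frac{R(s)H(s)}{s},\qquad
Q(s):=\inf_{\nu\in[0,1]}\Big(\frac{L_\nu(s)R(s)^{1+\nu}}{s}\Big)^{\frac2{1+3\nu}} .
\]
\end{definition}

Both $K$ and $Q$ are finite whenever $\mathcal X^\star$ is bounded, because sublevel sets are then bounded, and subgradients are bounded on bounded sets. Adding a linear function to any $f_i$ does not change the differences that define $H$.

\subsection{Two network primitives}

In a call of \Max, each agent supplies a tuple of reals, and all agents obtain the lexicographically largest tuple. Iterated maximization over neighbors does this in $d_{\mathcal G}$ rounds, but $d_{\mathcal G}$ is unknown. The next lemma allows us to treat \Max{} as exact. All proofs are in the appendix.

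\begin{lemma}\label{lem:max}
A synchronous protocol that uses \Max{} can be simulated by anonymous agents that do not know $d_{\mathcal G}$, as follows. In the simulated execution, every completed call is exact and lasts at most $2d_{\mathcal G}+1$ rounds. At each round $k\ge2d_{\mathcal G}$, every agent can identify a state that it held in the simulated execution after at least $k/2-\mathcal O(d_{\mathcal G})$ rounds.
\end{lemma}

The second primitive is $\Avg(\V,\eta)$. Let $p_q$ be the polynomial of degree $q$ defined by
\[
p_q(\cos\vartheta)=\frac{\sin((q+1)\vartheta)}{(q+1)\sin\vartheta}.
\]
The Chebyshev recurrence applies $p_q(W)$ in $q$ rounds. For $n=1,2,4,\dots$, the agents do the following:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item for $q=1,2,4,\dots,n$ in turn, replace $\V$ by $p_q(W)^{n/q}\V$;
\item compute $v=\Max(v_i)$, and return $(\V,v)$ if $\Max(|v_i-v|)\le\eta$.
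\end{enumerate}

\begin{lemma}\label{lem:avg}
$\Avg(\V,\eta)$ preserves the row mean. The common output $v$ is within $\eta$ of every output row, and hence of the mean. The call takes $\mathcal O\big(\sqrt\chi\log^2(2m\chi(1+\|\V^\perp\|/\eta))\big)$ rounds.
\end{lemma}

\section{A Universal Decentralized Design}

The agents maintain a common point $x$, the \emph{incumbent}, whose objective value never increases. We first explain how they improve it.

Given $\Y$ with $\bar y=0$ and a consensus stepsize $\theta>0$, define
\begin{equation}\label{eq:Phi}
\varphi_i(z):=f_i(z)-f_i(x)-\langle y_i,z-x\rangle,\qquad
\Phi(\X):=\frac1m\sum_i\varphi_i(x_i)+\frac1{2\theta}\langle\X,(I-W)\X\rangle .
\end{equation}
On consensual matrices, $\Phi(1z^\top)=f(z)-f(x)$. The penalty lets the agents lower $\Phi$ by disagreeing. If $\Y$ aligns their subgradients at $x$, they gain little in this way.

\begin{lemma}\label{lem:round}
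Let $x$ have gap $s>0$, let $\|(\G(x)-\Y)^\perp\|\le\eta$, and set $\omega:=\theta\chi(H(s)+\eta)^2/2$. If $\omega<s$ and $\Phi(\X)<-\omega$, then
\[
f(\bar x)-f(x)\le\Phi(\X)+\omega .
\]
\end{lemma}

Thus a decrease of order $s$ tolerates $\theta\approx s/(\chi H^2)$. An accelerated method handles such a penalty in about $R/\sqrt{\theta s}\approx\sqrt\chi\,K$ communications. The rest of the design attains this count without knowing $s$, $R$, $H$ or $\chi$.

\smallskip
\textbf{Local stepsize updates:} Algorithm~\ref{alg:slide} approximately minimizes $\Phi$ with every row confined to the ball $\mathcal B:=\{z:|z-x|\le r\}$. Each agent has a private inverse stepsize $\beta$, which it never coordinates with the others. The minimization in \texttt{(S.2)} is a projection onto $\mathcal B$.

\begin{algorithm}[ht]
\caption{$\Slide(x,\Y,r,\gamma,n)$, as run by agent $i$}\label{alg:slide}
\textbf{Data:} $\theta=r^2/(\gamma A_n)$; \ $x_i^0=z_i^0=v=x$; \ $\beta=0$. For $k=1,\dots,n$:

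\smallskip
\texttt{(S.1) Communication step:} Set $u_i=(1-\alpha_k)x_i^{k-1}+\alpha_kz_i^{k-1}$ and compute $\pi_i=[(I-W)\U]_i/\theta$. Define
\[
h(z)=A_k\,\varphi_i\big((1-\alpha_k)x_i^{k-1}+\alpha_kz\big),\qquad
\phi(z)=k\langle\pi_i,z\rangle+|z-z_i^{k-1}|^2/\theta .
\]
Let $h'$ be the subgradient of $h$ given by the oracle.

\smallskip
\texttt{(S.2) Local steps:} Set $w_0=v$. For $l=1,\dots,t$:
\begin{align*}
\tilde w&=(1-\alpha_l)w_{l-1}+\alpha_lv,\\
v^+&=\operatorname*{argmin}_{z\in\mathcal B}\ \tfrac l{A_t}\big(\langle h'(\tilde w),z\rangle+\phi(z)\big)+\tfrac\beta2|z-v|^2,\\
w_l&=(1-\alpha_l)w_{l-1}+\alpha_lv^+,\\
e&=\tfrac{A_l}{A_t}\big(h(w_l)-h(\tilde w)-\langle h'(\tilde w),w_l-\tilde w\rangle\big),\\
\beta&\leftarrow\beta+\big[e-\tfrac\beta2|v^+-v|^2\big]_+/(2r^2),\qquad v\leftarrow v^+ .
\end{align*}
\texttt{(S.3) Update:} Set $z_i^k=w_t$ and $x_i^k=(1-\alpha_k)x_i^{k-1}+\alpha_kz_i^k$.

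\smallskip
\textbf{Return} $x_i^n$ and the error certificate $E_i=4r^2\beta/A_n$.
\end{algorithm}

\begin{lemma}\label{lem:slide}
All queries and outputs of \Slide{} lie in $\mathcal B$. With $\bar E:=\frac1m\sum_iE_i$,
\begin{equation}\label{eq:cert}
\Phi(\X^n)-\bar E\le\min_{z\in\mathcal B}f(z)-f(x)+\gamma .
\end{equation}
Moreover, if $g_i$ is $\nu$-H\"older on $\mathcal B$ with constant $L_i$, then
\begin{equation}\label{eq:E}
0\le E_i\le130\,L_i\,r^{1+\nu}(nt)^{-(1+3\nu)/2}.
\end{equation}
\end{lemma}

\textbf{Adaptive choice of the consensus stepsize:} The stepsize $\theta$ is determined by the target decrease $\gamma$, the radius $r$ and the length $n$. Algorithm~\ref{alg:trial} searches for $r$ and $n$. When a run does not lower $f$ enough, the certificate \eqref{eq:cert} tells the agents which of the two to double.

Besides $x$, the agents store corrections $\Y$, a common vector $\hat g$ and a common tolerance $\eta$. With $s>0$ the gap of $x$, every trial starts from a state satisfying
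\begin{equation}\label{eq:inv}
\bar y=0,\qquad \max_i|g_i(x)-y_i-\hat g|\le\eta,\qquad \frac{s}{6R(s)}\le\eta\le\frac{|\hat g|}2 .
\end{equation}

\begin{algorithm}[ht]
\caption{$\Trial(\gamma,b)$}\label{alg:trial}
\textbf{Data:} State $(x,\Y,\hat g,\eta)$; \ $r=r_0:=\gamma/(2|\hat g|)$. If the steps below are not complete after $b$ rounds, the trial \emph{fails} and leaves the state unchanged.

\smallskip
\texttt{(S.1) Alignment:} $(\V,\cdot)=\Avg(\G(x)-\Y,\gamma/r)$. Set $\Y'=\G(x)-\V$ and $n=1$.

\smallskip
\texttt{(S.2) Candidate:} $(\X,E)=\Slide(x,\Y',r,\gamma,n)$ and $(\cdot,x^+)=\Avg\big(\X,\min\{r_0,r/(nt)^2\}\big)$.

\smallskip
\texttt{(S.3) Evaluation:} Using the $\varphi_i$ and $\theta$ of that run, apply \Avg{} with tolerance $\gamma$ to the pairs
\[
\Big(\varphi_i(x^+),\ \ \varphi_i(x_i)+\tfrac1{2\theta}\langle x_i-x,[(I-W)\X]_i\rangle-E_i\Big).
\]
Call the common result $(F_{\rm up},F_{\rm low})$.

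\smallskip
\texttt{(S.4) Decision:} If $F_{\rm up}\le-2\gamma$, go to \texttt{(S.5)}. Otherwise, if $F_{\rm low}>-8\gamma$, double $r$ and go to \texttt{(S.1)}. Otherwise, double $n$ and go to \texttt{(S.2)}.

\smallskip
\texttt{(S.5) Success:} $(\V,v)=\Avg(\G(x^+)-\Y,\eta)$. Set $(x,\Y,\hat g)\leftarrow(x^+,\G(x^+)-\V,v)$ and \emph{report} the decrease $\delta=-F_{\rm up}-\gamma$.
\end{algorithm}

Define the \emph{cost of level $s$} by
\begin{equation}\label{eq:cost}
\mathsf C(s):=\sqrt\chi\,\big(K(s)+\Lambda\big)+\frac{Q(s)}t,\qquad \Lambda:=\log^4(2m\chi t).
\end{equation}

\begin{lemma}\label{lem:trial}
There is an absolute constant $C_0\ge1$ such that the following hold under \eqref{eq:inv}.
\begin{itemize}[itemsep=0pt]
\item[\bf(a)] A successful trial reports $\delta\ge\gamma$, and lowers $f$ by an amount in $[\delta,3\delta]$.
\item[\bf(b)] If $\gamma\le s/10$ and $b\ge C_0\mathsf C(s)$, the trial succeeds.
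\end{itemize}
\end{lemma}

\textbf{Choice of targets and budgets:} A failure is ambiguous, since either $\gamma$ was too large or $b$ was too small. Later progress can settle the matter. We call a failed $\Trial(\gamma,b)$ \emph{refuted} once the decreases reported after it add up to at least $10\gamma$. Its gap $s$ was then at least $10\gamma$, so Lemma~\ref{lem:trial} gives $b<C_0\mathsf C(s)$. The scheduler raises its working budget only on such evidence.

A \emph{search} with budget $b$ tries targets $\gamma=2^j$, starting from $j=0$. If the first trial succeeds, it tries $j=1,2,4,\dots$ until a failure. If the first trial fails, it tries $j=-1,-2,-4,\dots$ until a success. It then bisects on $j$ until it has a success at some $2^j$ and a failure at $2^{j+1}$, and it returns $2^j$.

The \emph{scheduler} interleaves the following processes. All of them act on the same incumbent, and each trial has a numerical \emph{stamp}.
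\begin{itemize}
\item For each $b=1,2,4,\dots$, a \emph{scout} repeats searches with budget $b$ forever. Its $n$-th trial has stamp $bn^2$.
\item A \emph{worker} has budget $\hat b$, initially $1$. It performs one search and starts from the returned $\gamma$. It then doubles $\gamma$ after each success and halves it after each failure. The stamp of a worker trial is the sum of the budgets of all worker trials up to and including it.
\item Whenever failures with budget at least $\hat b$ become refuted, $\hat b$ is set to twice the largest such budget, and the worker begins again with a search.
\end{itemize}
Trials run one at a time. The process with the smallest next stamp goes next, with ties broken by a fixed rule. The trials with stamp at most $T$ take at most
\begin{equation}\label{eq:stamps}
T+\sum_{b=2^j\le T}b\sqrt{T/b}\le5T
\end{equation}
rounds in total.

Algorithm~\ref{alg:main} is the complete method. It resets the scheduler from time to time, so that a budget needed far from the solution is eventually forgotten.

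\begin{algorithm}[ht]
\caption{Universal decentralized method}\label{alg:main}
\textbf{Data:} $x=x^0$, $\Y=0$, $\hat g=0$, $\eta=\eta_0:=\Max(|g_i(x^0)|)$, and $T=1$.

\smallskip
\texttt{(S.1) Epoch:} Start a fresh scheduler and execute its trials with stamp at most $T$. Before each trial, repeat the following \emph{refresh} while $|\hat g|<2\eta$:
\[
\eta\leftarrow\eta/2,\qquad(\V,\hat g)\leftarrow\Avg(\G(x)-\Y,\eta),\qquad\Y\leftarrow\G(x)-\V .
\]
\texttt{(S.2) Restart:} Double $T$, keep $(x,\Y,\hat g,\eta)$, and go to \texttt{(S.1)}.

\smallskip
\textbf{Output} $x_i^{\rm out}(k)$ at round $k$: the incumbent in the state given by Lemma~\ref{lem:max}.
\end{algorithm}

\section{Convergence Analysis}

For $0<\varepsilon<\sigma$, let $\mathsf C_\sigma(s):=\sup_{s\le u\le\sigma}\mathsf C(u)$ and
\[
\mathcal N(\sigma,\varepsilon):=\sum_{j\ge0:\ 2^j\varepsilon<\sigma}\mathsf C_\sigma(2^j\varepsilon)\ +\ \mathsf C_\sigma(\varepsilon)\,\ell(\sigma,\varepsilon)^2,
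\qquad \ell(\sigma,\varepsilon):=\log\big(2+|\log\sigma|+|\log\varepsilon|\big).
\]
Set $\mathcal N(\sigma,\sigma):=0$. The sum charges once for each halving of the gap. The last term pays for the searches, and is charged only once overall.

\begin{lemma}\label{lem:sched}
Suppose a fresh scheduler starts at a gap of at most $\sigma$. Then every trial that starts at a gap larger than $\varepsilon$ has stamp $\mathcal O(\mathcal N(\sigma,\varepsilon))$.
\end{lemma}

\subsection{The case of arbitrary convex $f_i$}

\begin{theorem}\label{thm:main}
Run Algorithm~\ref{alg:main} under Assumptions~\ref{as:f} and~\ref{as:g}. For every $\varepsilon\in(0,\Delta/2]$ and every $\sigma\in[\varepsilon,\Delta]$,
\[
f\big(x_i^{\rm out}(k)\big)-f^\star\le\varepsilon\qquad\text{for all agents $i$ and all rounds }k\ge N_\varepsilon,
\]
where
\[
N_\varepsilon=\mathcal O\big(\mathcal N(\Delta,\sigma)+\mathcal N(\sigma,\varepsilon)+N_0\big),\qquad
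N_0:=\sqrt\chi\,\Lambda\log\frac{6\eta_0R(\Delta)}\Delta .
\]
In particular, $N_\varepsilon=\mathcal O(\mathcal N(\Delta,\varepsilon)+N_0)$.
\end{theorem}

The guarantee concerns the true objective at each agent's own output. It needs no hypothesis on the iterates. Smoothness constants appear only in the term $Q/t$ of \eqref{eq:cost}, which local computation can reduce. The factor $\sqrt\chi$ multiplies only $K$ and logarithms.

\subsection{The case of H\"older gradients and H\"older growth}

Let $\nu\in[0,1]$ and $p\in[1+\nu,\infty]$. The class $\mathcal P(L,\nu,a,p)$ consists of the instances with
\[
|g_i(x)-g_i(z)|\le L|x-z|^\nu\ \ \text{for all }i,x,z,\qquad R(s)\le a\,s^{1/p}\ \ \text{for }0<s\le\Delta .
\]
The growth condition concerns only the average $f$. For $p=\infty$ it says only that $R(\Delta)\le a$. Put
\[
\kappa(s):=La^{1+\nu}s^{\frac{1+\nu}p-1},\qquad
\Gamma(s):=\sqrt\chi\,\kappa(s)^{\frac1{1+\nu}}+\frac1t\,\kappa(s)^{\frac2{1+3\nu}} .
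\]

\begin{corollary}\label{cor:holder}
On $\mathcal P(L,\nu,a,p)$, with $\ell=\ell(\Delta,\varepsilon)$, the following hold.
\begin{itemize}
\item[\bf(a)] If $p=1+\nu$, then $\Gamma$ is constant and
$N_\varepsilon=\mathcal O\big((\Gamma+\sqrt\chi\Lambda)(\log(\Delta/\varepsilon)+\ell^2)+N_0\big)$.
\item[\bf(b)] If $p>1+\nu$, then
$N_\varepsilon=\mathcal O\big(\Gamma(\varepsilon)\,\ell^2+\sqrt\chi\Lambda(\log(\Delta/\varepsilon)+\ell^2)+N_0\big)$,
with a constant depending on $p$ and $\nu$.
\end{itemize}
\end{corollary}

Table~\ref{tab} lists familiar cases. The same algorithm, with the same input, produces every row.

\begin{table}[ht]\centering
\begin{tabular}{llll}\toprule
Losses&Growth of $f-f^\star$&Communication term&Computation term\\\midrule
smooth&$\ge\mu\dist^2$&$\sqrt{\chi L/\mu}\,\log(1/\varepsilon)$&$t^{-1}\sqrt{L/\mu}\,\log(1/\varepsilon)$\\
nonsmooth&$\ge\mu\dist$&$\sqrt\chi\,(L/\mu)\log(1/\varepsilon)$&$t^{-1}(L/\mu)^2\log(1/\varepsilon)$\\
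nonsmooth&$\ge\mu\dist^2$&$\sqrt\chi\,L/\sqrt{\mu\varepsilon}$&$t^{-1}L^2/(\mu\varepsilon)$\\
smooth&none&$\sqrt{\chi LR^2/\varepsilon}$&$t^{-1}\sqrt{LR^2/\varepsilon}$\\
nonsmooth&none&$\sqrt\chi\,LR/\varepsilon$&$t^{-1}(LR/\varepsilon)^2$\\
H\"older&none&$\sqrt\chi\,(LR^{1+\nu}/\varepsilon)^{1/(1+\nu)}$&$t^{-1}(LR^{1+\nu}/\varepsilon)^{2/(1+3\nu)}$\\\bottomrule
\end{tabular}
\caption{Leading terms of $N_\varepsilon$, with $R=R(\Delta)$. Smooth means $\nu=1$ and nonsmooth means $\nu=0$. Terms in $\Lambda$ are omitted. The last four rows carry a factor $(\log\log1/\varepsilon)^2$.}\label{tab}
\end{table}

\subsection{Instances that are easier than their class}

Theorem~\ref{thm:main} also exploits structure that class constants miss.

\textbf{Similar losses:} If $\|\G(x)^\perp\|\le\zeta$ on $\mathcal S(\Delta)$, then $H\le2\zeta$. So $\zeta$ replaces $L$ in the communication term of each nonsmooth row of Table~\ref{tab}.

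\textbf{A shared nonsmooth regularizer:} Suppose each $f_i$ is a convex $L$-smooth function plus a common real-valued convex function, for which all agents use the same subgradient selection. Then $H(s)\le4\sqrt{Ls}$, by Appendix~\ref{app:main}. The communication term is therefore that of a smooth problem.

\textbf{Curvature at the solution:} Taking $\sigma$ small in Theorem~\ref{thm:main} gives an asymptotic rate that depends only on the Hessians at the minimizer. By comparison, the constants in \cite{source} refer to the convex hull of the whole trajectory.

\begin{corollary}\label{cor:local}
Suppose each $f_i$ is $C^2$ near a minimizer $x^\star$. Suppose also that $\nabla^2f(x^\star)\succeq\mu_\star I\succ0$, $\nabla^2f_i(x^\star)\preceq L_\star I$, and $\|\nabla^2f_i(x^\star)-\nabla^2f(x^\star)\|_{\rm op}\le\delta_\star$. Then
\[
\limsup_{\varepsilon\to0}\frac{N_\varepsilon}{\log(1/\varepsilon)}
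=\mathcal O\bigg(\sqrt\chi\,\Big(\min\Big\{\sqrt{\tfrac{L_\star}{\mu_\star}},\tfrac{\delta_\star}{\mu_\star}\Big\}+\Lambda\Big)+\frac1t\sqrt{\tfrac{L_\star}{\mu_\star}}\bigg).
\]
\end{corollary}

\section{Lower Bounds}

A \emph{span method} starts from $x^0=0$. Every vector in $\R^d$ that an agent queries, sends or outputs is a linear combination of its own past subgradients and the vectors it has received. The number of local oracle calls is unlimited. This is the usual model for communication lower bounds \cite{as,scaman17}. Algorithm~\ref{alg:main} belongs to it when $x^0=0$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $m$ be a multiple of $3$. Let the graph be a path with Laplacian $\mathcal L$, and let $W=I-\mathcal L/8$. Fix $L,a,\nu,p,\varepsilon$ with $\kappa(\varepsilon)\ge1/c$.
\begin{itemize}
\item[\bf(a)] Suppose $p=1+\nu$, so that $\kappa$ is constant, and let $\Delta\ge\kappa^2\varepsilon$. On some instance in $\mathcal P(L,\nu,a,p)$ with initial gap $\Delta$, every span method needs at least $c\sqrt\chi\,\kappa^{1/(1+\nu)}\log(\Delta/\varepsilon)$ rounds to reach gap $\varepsilon$.
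\item[\bf(b)] Suppose $p>1+\nu$. On some instance in $\mathcal P(L,\nu,a,p)$, every span method needs at least $c\sqrt\chi\,\kappa(\varepsilon)^{1/(1+\nu)}$ rounds to reach gap $\varepsilon$.
\end{itemize}
\end{theorem}

Thus none of the communication terms in Table~\ref{tab} can be improved. The computation terms, multiplied by $t$, are the classical single-machine rates for known parameters \cite{nn,roulet}.

\smallskip
\textbf{On the remaining gaps:} We do not know whether the factor $\ell^2$ or the additive term $\Lambda$ is necessary. The radius in our bounds is that of a sublevel set, which can exceed $\dist(x^0,\mathcal X^\star)$. Our model allows at least one local step in every round, so we do not minimize oracle calls when communication is much cheaper than computation. The analysis assumes exact arithmetic, the rollback in Lemma~\ref{lem:max} stores past states, and we have not optimized constants or run experiments.

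\appendix

\section{Proofs for the Network Primitives}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
\emph{The simulation.} Each agent keeps a list of alarms, initially empty. An alarm is a pair $(u,c)$, consisting of the round $u$ at whose end it was raised and a checkpoint round $c$. Lists are compared at their first differing entry. The earlier alarm wins, ties are broken by the checkpoint, and a missing entry loses. In every round, each agent adopts the winning list among its own and those of its neighbors.

An agent whose list has $e$ entries implements \Max{} by $2^e$ rounds of neighbor maximization. In one further round it compares its result with those of its neighbors. If it sees a disagreement, it appends an alarm whose checkpoint is the round preceding that call.

An agent that acquires a list with $e$ entries and last entry $(u,c)$ restores its protocol state from round $c$. It then pauses through round $u+2^e$. If it acquires the list after that deadline, it immediately appends a new alarm with the same checkpoint. Missing or malformed protocol messages are replaced by default values.

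\emph{Genuine alarms.} We define a sequence of genuine lists, starting from the empty list. The invariant is that every list ever created either begins with the current genuine list $\mathcal A$ or loses to it. Let $\mathcal A$ have $e$ entries. Its holders are idle until its deadline, so no extension of $\mathcal A$ is created by then. There are two cases.

Suppose some agent does not hold $\mathcal A$ at the deadline. Then $2^e<d_{\mathcal G}$. By connectivity, some agent acquires $\mathcal A$ in the next round and raises an alarm with the same checkpoint. No call can finish that early, so this is the earliest extension of $\mathcal A$.

Otherwise, all agents resume together from the same checkpoint. This case includes the empty list. A completed call after which no two neighbors disagree is exact, because the holder of the maximum keeps it. So the execution is exact until the first disagreement, which can occur only if $2^e<d_{\mathcal G}$. All alarms raised at that moment coincide, and their checkpoint precedes the faulty call.

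In both cases we take the earliest extension, if there is one, as the next genuine list. This preserves the invariant.

\emph{Cost.} Genuine horizons satisfy $2^e<2d_{\mathcal G}$. The $e$-th genuine alarm wastes $\mathcal O(2^e)$ rounds, so the total loss is $\mathcal O(d_{\mathcal G})$.

At round $k$, the entries of any agent's list that were raised by round $k-d_{\mathcal G}$ are exactly the genuine ones. For $k\ge2d_{\mathcal G}$, an agent can therefore find the last round $k'\le k/2$ that lies outside all genuine pauses $[u,u+2^e]$. Its state at round $k'$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
We have $p_q(1)=1$ and $|p_q|\le1$ on $[-1,1]$. Hence each filter preserves the mean and does not increase $\|\V^\perp\|$.

The other eigenvalues of $W$ lie in $[0,1-1/\chi]$. There $\sin\vartheta\ge\chi^{-1/2}$, so $|p_q|\le\sqrt\chi/q$. Let $q$ be the power of two in $[2\sqrt\chi,4\sqrt\chi)$. Each application of $p_q(W)$ at least halves $\|\V^\perp\|$. Since $\max_i|v_i-v|\le2\sqrt m\|\V^\perp\|$, the test passes once
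\[
n\ge n_\star:=q\big\lceil\log(2+2\sqrt m\,\|\V^\perp\|/\eta)\big\rceil ,
\]
where $\V$ is the input. The total cost is $\mathcal O((n_\star+d_{\mathcal G})\log(2n_\star))$.

Finally, let $k=\lceil\log2m\rceil$. The matrix $p_q(W)^k-11^\top/m$ has operator norm below $1/m$, so all entries of $p_q(W)^k$ are nonzero. Hence $d_{\mathcal G}\le qk=\mathcal O(\sqrt\chi\log2m)$, and the stated bound follows.
\end{proof}

\section{Proofs for a Single Trial}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\Z$ be any matrix with $\bar z\in\mathcal S(s)$. Then $\|(\G(\bar z)-\Y)^\perp\|\le H(s)+\eta$. The subgradient inequality at $\bar z$ gives
\begin{equation}\label{eq:inside}
\Phi(\Z)\ge f(\bar z)-f(x)-(H(s)+\eta)\|\Z^\perp\|+\frac{\|\Z^\perp\|^2}{2\theta\chi}\ge f(\bar z)-f(x)-\omega .
\end{equation}
It remains to show that $\bar x\in\mathcal S(s)$. Suppose not, and take $x^\star\in\mathcal X^\star$. The segment from $1(x^\star)^\top$ to $\X$ then contains a matrix $\Z$ with $f(\bar z)=f(x)$. By \eqref{eq:inside}, $\Phi(\Z)\ge-\omega$. By convexity, $\Phi(\Z)\le\max\{-s,\Phi(\X)\}<-\omega$. This is a contradiction.
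\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
All queries and outputs are convex combinations of points of $\mathcal B$. Fix $z\in\mathcal B$.

\emph{Step 1: the local steps.} Fix $i$ and $k$, and put $\psi=h+\phi$. Convexity and the definition of $e$ give
\[
A_l\psi(w_l)\le A_{l-1}\psi(w_{l-1})+l\big[h(\tilde w)+\langle h'(\tilde w),v^+-\tilde w\rangle+\phi(v^+)\big]+A_te .
\]
The function minimized by $v^+$ is strongly convex with modulus $2l/(A_t\theta)+\beta$. Comparing its values at $v^+$ and $z$, we obtain
\[
\frac{A_l\psi(w_l)-A_{l-1}\psi(w_{l-1})}{A_t}\le\frac l{A_t}\Big[\psi(z)-\frac{|z-v^+|^2}\theta\Big]+\varrho_{kl},
\]
where, with $\beta$ taken before its update,
\[
\varrho_{kl}:=\tfrac\beta2\big(|z-v|^2-|z-v^+|^2\big)+e-\tfrac\beta2|v^+-v|^2 .
\]
The point $w_t=z_i^k$ is the average of the points $v^+$ with weights $l/A_t$. Summing over $l$ and using Jensen's inequality gives
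\[
\psi(z_i^k)+|z-z_i^k|^2/\theta\le\psi(z)+\textstyle\sum_l\varrho_{kl}.
\]
Now $h(z_i^k)=A_k\varphi_i(x_i^k)$ and $h(z)\le A_{k-1}\varphi_i(x_i^{k-1})+k\varphi_i(z)$. Therefore
\begin{multline}\label{eq:loc}
A_k\varphi_i(x_i^k)+k\langle\pi_i,z_i^k-z\rangle+\frac{|z_i^k-z_i^{k-1}|^2+|z-z_i^k|^2}\theta\\
\le A_{k-1}\varphi_i(x_i^{k-1})+k\varphi_i(z)+\frac{|z-z_i^{k-1}|^2}\theta+\sum_l\varrho_{kl}.
\end{multline}

\emph{Step 2: the penalty.} Let $P$ be the second term of $\Phi$. It is convex and $(1/\theta)$-smooth, $P(1z^\top)=0$, and $\nabla P(\U)$ has rows $\pi_i$. Since $\X^k-\U=\alpha_k(\Z^k-\Z^{k-1})$ and $A_k\alpha_k^2\le2$,
\[
A_kP(\X^k)\le A_{k-1}P(\X^{k-1})+k\langle\nabla P(\U),\Z^k-1z^\top\rangle+\|\Z^k-\Z^{k-1}\|^2/\theta .
\]
Add the average of \eqref{eq:loc} over $i$, and sum over $k$. This gives
\begin{equation}\label{eq:tele}
A_n\Phi(\X^n)\le A_n(f(z)-f(x))+\frac{r^2}\theta+\frac1m\sum_i\sum_{k,l}\varrho_{kl}.
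\end{equation}
The variables $v$ and $\beta$ carry over from one $k$ to the next. Moreover, $\beta$ increases from $0$ to a final value $\beta_i$, and $|z-v|\le2r$. By summation by parts, the first terms of the $\varrho_{kl}$ add up to at most $2r^2\beta_i$. By the update of $\beta$, so do the remaining terms. Thus $\sum_{k,l}\varrho_{kl}\le4r^2\beta_i=A_nE_i$. Since $r^2/\theta=\gamma A_n$, inequality \eqref{eq:tele} proves \eqref{eq:cert}.

\emph{Step 3: the size of $\beta_i$.} The Bregman remainder of $f_i$ between points at distance $u$ is at most
\[
L_iu^{1+\nu}\le L_i(\rho^{\nu-1}u^2+\rho^{1+\nu})\qquad\text{for every }\rho>0 .
\]
The two points queried in a local step are at distance $\alpha_k\alpha_l|v^+-v|$. Hence
\[
e\le\tfrac M2|v^+-v|^2+\xi,\qquad M:=8L_i\rho^{\nu-1}/A_t,\qquad\xi:=A_nL_i\rho^{1+\nu}.
\]
As $|v^+-v|\le2r$, the updated $\beta$ is at most $\max\{\beta,M\}+\xi/(2r^2)$. With $N=nt$, it follows that $\beta_i\le M+N\xi/(2r^2)$. Since $A_nA_t\ge N^2/4$,
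\[
E_i\le128L_ir^2\rho^{\nu-1}N^{-2}+2NL_i\rho^{1+\nu}.
\]
Choosing $\rho=rN^{-3/2}$ gives \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
Since \Avg{} preserves means, $\Y'$ has zero row mean. Also $\|(\G(x)-\Y')^\perp\|\le\gamma/r$. The rows of $(I-W)\X$ sum to zero, so
\begin{equation}\label{eq:est}
|F_{\rm up}-(f(x^+)-f(x))|\le\gamma,\qquad|F_{\rm low}-(\Phi(\X)-\bar E)|\le\gamma .
\end{equation}
On success, $\delta\ge\gamma$ and the true decrease lies in $[\delta,\delta+2\gamma]$. This proves (a).

For (b), we ignore the budget and show that the trial ends within $\mathcal O(\mathsf C(s))$ rounds. We drop the argument $s$ from $R,H,K,Q$. Choose $\nu$ such that $L:=L_\nu(s)$ satisfies $(LR^{1+\nu}/s)^{2/(1+3\nu)}\le Q+1$. Write $g=g(x)$.

Convexity gives $s\le R|g|$. In the other direction,
\[
f^\star\le f(x-Rg/|g|)\le f(x)-R|g|+LR^{1+\nu}.
\]
Together with \eqref{eq:inv}, these give
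\begin{equation}\label{eq:g}
1\le R|g|/s\le1+(Q+1)^2,\qquad \gamma/4\le r_0|g|\le\gamma,\qquad\eta\le|g| .
\end{equation}

\emph{Step 1: the radius stays small.} Let $r_\star:=10\gamma R/s\le R$. Moving from $x$ a fraction $10\gamma/s$ of the way to its nearest minimizer lowers $f$ by at least $10\gamma$. So if $r\ge r_\star$, then \eqref{eq:cert} and \eqref{eq:est} give $F_{\rm low}\le-8\gamma$, and $r$ is not doubled.

Since $r_0\le r_\star$ by \eqref{eq:g}, we always have $r\le2r_\star$. Every point used lies within $2r$ of $x$, and hence within $5R$ of $\mathcal X^\star$. Also $r/r_0\le80R|g|/s=\mathcal O((Q+1)^2)$.

\emph{Step 2: a long run is conclusive.} Suppose that
\begin{equation}\label{eq:long}
n\ge\sqrt\chi\,(1+rH/\gamma)\qquad\text{and}\qquad(nt)^{(1+3\nu)/2}\ge130Lr^{1+\nu}/\gamma .
\end{equation}
The first condition gives $\omega\le\gamma$ in Lemma~\ref{lem:round}. The second gives $\bar E\le\gamma$.

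If $F_{\rm low}\le-8\gamma$, then $\Phi(\X)\le-6\gamma$, and Lemma~\ref{lem:round} yields $f(\bar x)-f(x)\le-5\gamma$. Furthermore,
\[
f(x^+)-f(\bar x)\le\big(|g|+L(2r)^\nu\big)\min\{r_0,r/(nt)^2\}\le2\gamma .
\]
Hence $F_{\rm up}\le-2\gamma$. So $n$ is never doubled under \eqref{eq:long}.

\emph{Step 3: rounds spent in \Slide.} Write $r=2\lambda r_\star$, with $\lambda\le1$. Then $rH/\gamma=20\lambda K$ and $Lr^{1+\nu}/\gamma\le40\lambda LR^{1+\nu}/s$. Since $2/(1+3\nu)\in[1/2,2]$, condition \eqref{eq:long} holds for all $n$ beyond
\[
\mathcal O\big(\sqrt\chi+\sqrt\lambda\,(\sqrt\chi K+Q/t)\big).
\]
Both $n$ and $\lambda$ range over geometric sequences. With $Z:=2m\chi t(1+K)(1+Q)$, the runs of \Slide{} take $\mathcal O(\sqrt\chi K+Q/t+\sqrt\chi\log Z)$ rounds in total. There are $\mathcal O(\log^2Z)$ runs.

\emph{Step 4: rounds spent in \Avg.} We check that the ratio of input disagreement to tolerance is $Z^{\mathcal O(1)}$ in every call.

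In \texttt{(S.1)} the ratio is at most $|g|r/\gamma\le r/r_0$. In \texttt{(S.2)} it is at most $r/r_0+(nt)^2$. In \texttt{(S.5)} we have $x^+\in\mathcal S(s)$, so the ratio is at most $1+H/\eta\le1+6K$.

For \texttt{(S.3)}, note that $L_i\le mL$ and $|g_i(x)-y_i'|\le|g|+2\gamma/r$. Thus for $|z-x|\le2r$,
\[
|\varphi_i(z)|\le2r|g|+4\gamma+4mLr^{1+\nu}.
\]
The local penalty term has absolute value at most $r^2/\theta=\gamma A_n$, and $E_i\le130mLr^{1+\nu}$. Each of these bounds is at most $\gamma Z^{\mathcal O(1)}$.

By Lemma~\ref{lem:avg}, all calls together take $\mathcal O(\sqrt\chi\log^4Z)$ rounds. Finally, $Z\le(2m\chi t)^2(1+K)(1+Q/(t\sqrt\chi))$, and $\log^4(1+u)=\mathcal O(u)$ for $u\ge0$. Hence $\sqrt\chi\log^4Z=\mathcal O(\mathsf C(s))$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sched}}

Write $B(s):=C_0\mathsf C_\sigma(s)$ and $\ell:=\ell(\sigma,\varepsilon)$. The function $B$ is nonincreasing and at least $1$, and we may assume $B(\varepsilon)<\infty$. Fix a trial that starts at a gap larger than $\varepsilon$, and let $T$ be its stamp. We consider only the trials up to and including this one. Their stamps are nondecreasing.

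A refuted failure that started at gap $s'$ had budget below $B(s')$. Gaps never increase. Therefore, whenever the current gap is $s$,
\begin{equation}\label{eq:bhat}
\hat b\le2B(s).
\end{equation}

\emph{Phases.} A gap has \emph{level} $j$ if it lies in $(\varepsilon_j,2\varepsilon_j]$, where $\varepsilon_j:=2^j\varepsilon$. Group the trials by the level of their starting gap. Number the nonempty groups chronologically as \emph{phases} $1,\dots,P$. Let $T_k$ be the last stamp in phase $k$, with $T_0=0$, so that $T_P=T$.

Let $b_k$ be the worker's budget at the start of phase $k$. Let $b_{P+1}=b_{P+2}=b_\star$ be the least power of two that is at least $2B(\varepsilon)$. By \eqref{eq:bhat}, the sequence $b_k$ is nondecreasing.

Call a failure at level $j$ \emph{false} if its target satisfies $\gamma\le\varepsilon_j/60$. We claim that
\begin{equation}\label{eq:false}
\text{every false failure in phases }1,\dots,k\text{ has budget less than }b_{k+2}.
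\end{equation}
By monotonicity, it suffices to treat a failure in phase $k$. If $k+2>P$, Lemma~\ref{lem:trial}(b) shows that its budget is below $B(\varepsilon)$. Otherwise, the gap at the start of phase $k+2$ is at most $\varepsilon_j/2$. By Lemma~\ref{lem:trial}(a), the decreases reported since the failure then total at least $\varepsilon_j/6\ge10\gamma$. So the failure has been refuted, and $b_{k+2}$ exceeds its budget. This proves \eqref{eq:false}.

We use two further facts.
\begin{itemize}
\item[(F1)] A search without false failures has $\mathcal O(\ell)$ trials. Indeed, its successes have $\gamma\le\sigma$ and its failures have $\gamma>\varepsilon/60$. If it ends in a phase of level $j$, it returns $\gamma>\varepsilon_j/120$, because the failure at $2\gamma$ was not false.
\item[(F2)] A phase of level $j$ contains at most $120$ successes with $\gamma>\varepsilon_j/120$.
\end{itemize}

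\emph{Step 1: a bound for every phase.} Consider the scout with budget $b=b_{k+2}$. By \eqref{eq:false}, it has no false failure through phase $k$. By (F1) and (F2), at most $120$ of its searches lie entirely in phase $k$. So it makes $\mathcal O(\ell)$ trials in that phase.

If $b\le T$, each of its stamps below $T$ is within $3\sqrt{bT}$ of the next one, and its first stamp is at most $\sqrt{bT}$. All its stamps strictly between $T_{k-1}$ and $T_k$ belong to phase $k$. Hence
\begin{equation}\label{eq:phase}
T_k-T_{k-1}=\mathcal O\big(\ell\sqrt{b_{k+2}T}\big).
\end{equation}
If $b>T$, this bound is trivial.

Call phase $k$ \emph{irregular} if $b_{k+2}>b_k$, and \emph{regular} otherwise. Along the irregular phases of a given parity, the numbers $b_{k+2}$ are strictly increasing powers of two. By \eqref{eq:phase}, the irregular phases contribute $\mathcal O(\ell\sqrt{b_\star T})$ to $T$.

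\emph{Step 2: the regular phases.} Fix a budget $b$ that occurs as $b_k$ in a regular phase. The regular phases with $b_k=b$ are consecutive, say $k_1,\dots,k_2$. Consider the period from the moment the worker adopts budget $b$ to the end of phase $k_2$. Let $j_b$ be the level at the start of this period, and let $j_b'$ be the level of phase $k_2$.

By \eqref{eq:false}, the worker has no false failure during this period. Its search therefore takes $\mathcal O(\ell)$ trials. The returned target is at most $2\varepsilon_{j_b}$, since that target succeeded. From then on, the worker's target exceeds $\varepsilon_j/120$, where $j$ is the current level. This holds initially by (F1). It is preserved by doubling, and by halving after a failure that is not false.

By (F2), the worker has $\mathcal O(j_b-j_b'+1)$ successes after its search. The number of failures minus the number of successes equals the net drop in $\log\gamma$, which is also at most $\mathcal O(j_b-j_b'+1)$. So the worker makes $\mathcal O(\ell+j_b-j_b')$ trials in the period.

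The worker's last stamp before phase $k_1$ is at most $T_{k_1-1}$. When the last trial of phase $k_2$ is selected, the worker's next stamp is at least $T_{k_2}$. Thus
\[
T_{k_2}-T_{k_1-1}=\mathcal O\big(b\,(\ell+j_b-j_b')\big)=\mathcal O\Big(b\ell+\sum_{j_b'<j\le j_b}B(\varepsilon_j)\Big),
\]
where the last step uses \eqref{eq:bhat}. The intervals $(j_b',j_b]$ for different $b$ are disjoint, and the budgets $b$ sum to at most $2b_\star$.

\emph{Step 3: conclusion.} Adding the two contributions gives
\[
T=\mathcal O\Big(\sum_{j\ge0:\ \varepsilon_j<\sigma}B(\varepsilon_j)+\ell b_\star+\ell\sqrt{b_\star T}\Big).
\]
Solving for $T$, and using $b_\star\le4B(\varepsilon)$, gives $T=\mathcal O(\mathcal N(\sigma,\varepsilon))$.\qed

\section{Proofs of Theorem~\ref{thm:main} and Its Corollaries}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the stated bound is finite.

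\emph{The invariant.} The first two conditions in \eqref{eq:inv} hold initially, and Lemma~\ref{lem:avg} shows that they are preserved. The refresh loop enforces $\eta\le|\hat g|/2$.

For the lower bound on $\eta$, note that $s/R(s)$ is nondecreasing in $s$. Indeed, for $s\le s'$, shrinking a point of $\mathcal S(s')$ toward its nearest minimizer by the factor $s/s'$ gives a point of $\mathcal S(s)$. So the bound $\eta\ge s/(6R(s))$ survives any decrease of the gap. It holds initially, since $\eta_0\ge|g(x^0)|\ge\Delta/R(\Delta)$. A refresh occurs only when $|g(x)|\le|\hat g|+\eta<3\eta$. The new tolerance then exceeds $|g(x)|/6\ge s/(6R(s))$.

\emph{Cost of the refreshes.} While the gap exceeds $\varepsilon$, we have $\eta\ge\varepsilon/(6R(\Delta))$. So there are at most
\[
\log(\Delta/\varepsilon)+\log(6\eta_0R(\Delta)/\Delta)
\]
refreshes. Each takes $\mathcal O(\sqrt\chi\Lambda)$ rounds by Lemma~\ref{lem:avg}. Since $\mathsf C\ge\sqrt\chi\Lambda$, their total cost is within the stated bound.

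\emph{Cost of the trials.} Let $\mathcal N:=\mathcal N(\Delta,\sigma)+\mathcal N(\sigma,\varepsilon)$. By Lemma~\ref{lem:sched}, the first epoch whose cutoff $T$ exceeds a suitable constant times $\mathcal N$ ends with gap at most $\sigma$. The next epoch then ends with gap at most $\varepsilon$. By \eqref{eq:stamps}, all trials up to that point take $\mathcal O(\mathcal N)$ rounds.

The gap never increases afterwards. Lemma~\ref{lem:max} and the bound $d_{\mathcal G}=\mathcal O(\sqrt\chi\log2m)$ complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
We first show that
\begin{equation}\label{eq:H}
H(s)\le4L^{\frac1{1+\nu}}s^{\frac\nu{1+\nu}} .
\end{equation}
For $\nu=0$ this is immediate. For $\nu>0$ the losses are differentiable. Fix $x^\star\in\mathcal X^\star$ and put
\[
D_i(x):=f_i(x)-f_i(x^\star)-\langle g_i(x^\star),x-x^\star\rangle\ge0 .
\]
The average of the $D_i(x)$ is $f(x)-f^\star$. A step of length $\rho$ from $x$ along $-\nabla D_i(x)$ gives
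\[
0\le D_i(x)-\rho|\nabla D_i(x)|+L\rho^{1+\nu}.
\]
Taking $\rho=(D_i(x)/L)^{1/(1+\nu)}$, or letting $\rho\to0$ if $D_i(x)=0$, yields
\[
|g_i(x)-g_i(x^\star)|\le2L^{1/(1+\nu)}D_i(x)^{\nu/(1+\nu)}.
\]
Since $2\nu/(1+\nu)\le1$, Jensen's inequality and the triangle inequality give \eqref{eq:H}.

The same argument covers a shared regularizer. Define $D_i$ using only the smooth parts. The regularizer cancels in $\G^\perp$, and optimality of $x^\star$ gives $\frac1m\sum_iD_i(x)\le f(x)-f^\star$.

By \eqref{eq:H}, $K(s)\le4\kappa(s)^{1/(1+\nu)}$. Also $Q(s)\le\kappa(s)^{2/(1+3\nu)}$. As $\kappa$ is nonincreasing, $\mathsf C_\Delta(s)\le4\Gamma(s)+\sqrt\chi\Lambda$. The terms $\Gamma(2^j\varepsilon)$ are constant if $p=1+\nu$, and decay geometrically otherwise. Now apply Theorem~\ref{thm:main} with $\sigma=\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The minimizer is unique, so $\mathcal N(\Delta,\sigma)<\infty$ for every $\sigma\in(0,\Delta]$. Let $M_i=\nabla^2f_i(x^\star)$, with average $M$. Then
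\[
\frac1m\sum_i(M_i-M)^2\preceq\min\{L_\star,\delta_\star^2/\mu_\star\}\,M .
\]
As $s\to0$, any $x,z\in\mathcal S(s)$ satisfy $\langle M(x-z),x-z\rangle\le(8+o(1))s$. Also $R(s)^2\le(2+o(1))s/\mu_\star$ and $L_1(s)\le L_\star+o(1)$. Taylor expansion of the gradients then gives
\[
K(s)\le4\min\{\sqrt{L_\star/\mu_\star},\,\delta_\star/\mu_\star\}+o(1),\qquad Q(s)\le\sqrt{2L_\star/\mu_\star}+o(1).
\]
Apply Theorem~\ref{thm:main} with a small fixed $\sigma$, and let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We split a chain of coordinates between the two ends of the path, as in \cite{as,scaman17}.

\emph{The instance.} For a value $\sigma>0$ chosen below, set
\[
\varrho:=\tfrac13a\sigma^{1/p},\qquad M:=\tfrac13\big(\kappa(\sigma)/36\big)^{1/(1+\nu)},\qquad q:=1-1/M .
\]
Then $\sigma=\frac L{36}(\varrho/M)^{1+\nu}$. For our choices of $\sigma$, taking $c$ small makes $M$ larger than any required absolute constant.

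Let $x^\star\in\R^d$ have coordinates $\tau q^k$, $k=1,\dots,d$, where $\tau>0$ is chosen so that $|x^\star|=\varrho$. Define the residuals
\[
\rho_k(x):=x^{(k)}-qx^{(k-1)},\qquad k=1,\dots,d,\qquad\text{with }x^{(0)}:=\tau .
\]
Let $\rho_{\rm odd}$ and $\rho_{\rm even}$ collect the residuals of odd and even index. The first $m/3$ agents hold
\[
\tfrac L{12}\big(|\rho_{\rm odd}(x)|^{1+\nu}+[\,|x|-\varrho\,]_+^{1+\nu}\big).
\]
The last $m/3$ agents hold the same function with $\rho_{\rm even}$. The other agents hold the zero function. At a kink of either term, the oracle uses the zero subgradient for that term.

\emph{Membership in the class.} The gradient of $|u|^{1+\nu}$ is $\nu$-H\"older with constant at most $4$. Each residual map is affine with norm at most $\sqrt2$. The identity minus the projection onto a ball is $1$-Lipschitz. Hence each $g_i$ is $\nu$-H\"older with constant at most $\frac L{12}(8+4)=L$.

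We have $f(x^\star)=0$. Also $\rho(x)=(I-qS)(x-x^\star)$, where $S$ is the shift, so $|\rho(x)|\ge|x-x^\star|/M$. Since $1+\nu\le2$,
\begin{equation}\label{eq:growth}
f(x)\ge\tfrac L{36}|\rho(x)|^{1+\nu}\ge\sigma\big(|x-x^\star|/\varrho\big)^{1+\nu}.
\end{equation}
The initial gap is
\[
\Delta=\tfrac L{36}(\tau q)^{1+\nu}\le\tfrac L{36}\varrho^{1+\nu}=\sigma M^{1+\nu}.
\]
The second term of the losses therefore forces $|x|\le2\varrho$ on $\mathcal S(\Delta)$. Together with \eqref{eq:growth}, this gives for $s\le\Delta$
\[
R(s)\le3\varrho\min\{1,s/\sigma\}^{1/(1+\nu)}\le a\,s^{1/p}.
\]
So the instance lies in $\mathcal P(L,\nu,a,p)$.

\emph{Propagation.} At a point supported on the first $k$ coordinates, each $g_i$ is supported on the first $k+1$. Coordinate $k+1$ can appear only at agents that hold $\rho_{k+1}$. Consecutive residuals belong to groups that are more than $m/3$ hops apart. So after $N$ rounds, every vector is supported on the first $k\le1+3N/m$ coordinates.

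For such a vector $x$, if $k\le d-M$, then $|x-x^\star|\ge q^k\varrho/2$. Using \eqref{eq:growth} and $q\ge\exp(-2/M)$, we get $f(x)\ge\frac\sigma4\exp(-4k/M)$. Choose $d\ge M+M\ln(\sigma/\varepsilon)$. Reaching gap $\varepsilon$ then requires
\begin{equation}\label{eq:lb}
N\ge\frac m3\Big(\frac M4\ln\frac\sigma{4\varepsilon}-1\Big).
\end{equation}
On the path, $1/\chi=(1-\cos(\pi/m))/4$, so $m=\Theta(\sqrt\chi)$.

\emph{Choice of $\sigma$.} For (b), take $\sigma=32\varepsilon$. Then $\kappa(\sigma)\ge\kappa(\varepsilon)/32$, and \eqref{eq:lb} gives the claim.

For (a), $M$ does not depend on $\sigma$. Fix $d\ge M+M\ln(\Delta/\varepsilon)$. The initial gap is proportional to $\sigma$, so we can choose $\sigma$ to make it equal to the prescribed $\Delta$. By \eqref{eq:growth}, $\sigma\le\Delta$, so $d$ is large enough. Also $\Delta\le\sigma M^{1+\nu}\le\sigma\kappa/108$. Hence
\[
\frac{\sigma}{4\varepsilon}\ge\frac{\Delta}{\kappa\varepsilon}\ge\sqrt{\frac\Delta\varepsilon},
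\]
and \eqref{eq:lb} gives the claim.\qed

\end{document}
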